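\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\mathit{\Omega}}
\newcommand{\Ot}{\mathit{\Omega}^{\rm t}}
\newcommand{\Gt}{\mathcal{G}^{\rm t}}
\newcommand{\Wt}{\mathcal{W}^{\rm t}}
\newcommand{\dd}{{\rm d}}
\newcommand{\df}{\ \stackrel{\rm def}{=}\ }

\begin{document}

\title[A Maximum Principle for Euclidean Gibbs Measures]
{A Maximum Principle for Euclidean Gibbs Measures of Quantum
Anharmonic Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Euclidean Gibbs measures of a quantum anharmonic crystal are
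studied, with no assumption of translation invariance, finite range or
attraction. A short proof is given of the result of Kozitsky and
Pasurek that: (a) tempered Gibbs measures exist and form a weakly
compact set $\Gt$; (b) they satisfy a common exponential moment bound;
(c) they are carried by loops whose squared H\"older norms grow at most
logarithmically. The proof singles out the site at which the weighted
norm of the loop is largest. There the local field is dominated by the
loop itself, and the one-site DLR equation gives a bound which does not
involve the other loops. No recursion or limit in the volume is needed
for (b), and (b) yields tightness directly in the tempered topology.
Uniqueness at high temperatures is then deduced from (b) by a classical
argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quantum anharmonic crystal is an infinite array of interacting
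quantum particles, each bound to a lattice site by a potential which
may have several wells. In the Euclidean approach, which goes back to
\cite{AHK}, its equilibrium states are described by the Gibbs measures
of a classical lattice system whose spins are continuous loops. These
spins are unbounded and infinite-dimensional. Therefore, both the
existence of Gibbs measures and the compactness of their set rest on an
a priori estimate, uniform in the volume and in the measure.

Several methods give such estimates. Ruelle's superstability technique
\cite{Ru} was applied to classical spins in \cite{LP} and to loops in
\cite{PY}. Dobrushin's criterion \cite{Do} was used in \cite{BH,Pa},
and integration by parts in \cite{AKPR}. The general model considered
below was treated by Kozitsky and Pasurek \cite{KP}, see also
\cite{KP2,Mono}. They bound the exponential moment at one site in terms
of those at the other sites, and solve the resulting system of
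inequalities. Recently Panagiotis and Veitch \cite{PV} obtained
estimates for real spins on general graphs by comparing the cluster of
large spins with a branching process.

In this article the system of inequalities and the cluster are replaced
by a single site. A loop can easily be large only if the field exerted
on it by the other loops is much larger still. This cannot happen at
the site where the weighted norm of the loop attains its maximum, and
for a tempered configuration such a site exists. Summing over its
possible positions gives the a priori estimate.

Section \ref{2s} defines the model and its Gibbs measures. In Section
\ref{3s} we state the main result of \cite{KP}, existence and
compactness (Theorem \ref{1tm}), along with the moment bound and the
support property (Theorems \ref{2tm} and \ref{3tm}), under the original
hypotheses. We add the high-temperature uniqueness (Theorem \ref{4tm}),
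so that all the theorems of \cite{KP} on the general model are covered.
Their further theorems, on scalar ferromagnets, are not discussed. The
section ends with a comparison with earlier proofs. Section \ref{4s}
contains the new argument, and Section \ref{5s} derives the theorems
from it. No result of \cite{KP} is used. For Theorems
\ref{1tm}--\ref{3tm} we need only Fernique's bound for the free measure
and the theorems of Arzel\`a--Ascoli and Prokhorov.

\section{DLR Formalism for Euclidean Gibbs Measures}
\label{2s}

The setting is that of \cite{KP}. The lattice is $\LL=\mathbb{Z}^d$,
and $\Lambda\Subset\LL$ means that $\Lambda$ is a finite non-void
subset. The numbers $d,\nu\in\mathbb{N}$ and the inverse temperature
$\beta>0$ are arbitrary. We write $\mu(f)=\int f\,\dd\mu$.

\subsection{Loop spaces}

Let $S_\beta$ be the circle of length $\beta$, with distance
$|\tau-\tau'|_\beta$. Put $C_\beta=C(S_\beta\to\RR^\nu)$ and
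$L^2_\beta=L^2(S_\beta\to\RR^\nu)$. For loops, $(u,v)$ and $|u|$ always
denote the scalar product and the norm of $L^2_\beta$. The H\"older
norm
\[
|u|_\sigma=\sup_\tau|u(\tau)|+\sup_{\tau\ne\tau'}
\frac{|u(\tau)-u(\tau')|}{|\tau-\tau'|_\beta^\sigma}\in[0,+\infty],
\qquad \sigma\in(0,1/2),
\]
satisfies $|u|^2\le\beta|u|_\sigma^2$. By the Arzel\`a--Ascoli theorem,
the balls $\{|u|_\sigma\le R\}$ are compact in $C_\beta$. The
configuration space $\Om=C_\beta^{\LL}$ carries the product topology.
By $\omega_\Lambda\times\xi_{\Lambda^c}$ we denote the configuration
equal to $\omega$ in $\Lambda$ and to $\xi$ outside.

\subsection{Quantum oscillators}

The oscillators have mass $m>0$ and rigidity $a>0$. Those located in
$\Lambda\Subset\LL$ have the Hamiltonian
\[
H_\Lambda=\sum_{\ell\in\Lambda}\Big[-\frac{1}{2m}\Delta_{x_\ell}
+\frac a2|x_\ell|^2+V_\ell(x_\ell)\Big]
-\frac12\sum_{\ell,\ell'\in\Lambda}J_{\ell\ell'}(x_\ell,x_{\ell'}),
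\qquad x_\ell\in\RR^\nu .
\]

\begin{assumption}
The functions $V_\ell:\RR^\nu\to\RR$ are continuous and vanish at $0$.
For some $r>1$, $A_V>0$, $B_V\in\RR$ and some continuous $V$,
\begin{equation}\label{V}
A_V|x|^{2r}+B_V\le V_\ell(x)\le V(x),\qquad \ell\in\LL,\ x\in\RR^\nu .
\end{equation}
The real matrix $(J_{\ell\ell'})$ is symmetric, $J_{\ell\ell}=0$, and
$\hat J_0\df\sup_\ell\sum_{\ell'}|J_{\ell\ell'}|<\infty$.
\end{assumption}

Set $U_\ell(u)=\int_0^\beta V_\ell(u(\tau))\,\dd\tau$. Since $r>1$, for
each $\varkappa\ge0$ there is $c_\varkappa$ such that
\begin{equation}\label{stab}
U_\ell(u)\ge\varkappa|u|^2-c_\varkappa,\qquad \ell\in\LL,\ u\in C_\beta .
\end{equation}
The harmonic part of $H_\Lambda$ is represented by the centered
Gaussian measure $\chi$ with covariance $A^{-1}$, where
$A=-m\,\dd^2/\dd\tau^2+a$ acts in $L^2_\beta$. It is the law of the
periodic Ornstein--Uhlenbeck process. Kolmogorov's continuity criterion
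and Fernique's theorem (Theorem 1.3.24 in \cite{DS}) give the following
standard fact.

\begin{proposition}
The measure $\chi$ is carried by $C_\beta$. For each $\sigma\in(0,1/2)$
there is $\lambda_\sigma>0$ with
\begin{equation}\label{fern}
F_\sigma\df\int\exp\big(\lambda_\sigma|u|_\sigma^2\big)\chi(\dd u)<\infty .
\end{equation}
\end{proposition}

\noindent Below, $\lambda_\sigma$ is any positive number with this
property.

\subsection{Tempered configurations}

The decay of $J_{\ell\ell'}$ is measured by one of the two families of
weights
\[
\begin{array}{ll}
w_\alpha(\ell,\ell')=\exp(-\alpha|\ell-\ell'|),
&\quad\alpha\in\mathcal{I}=(0,\overline\alpha),\\[1mm]
w_\alpha(\ell,\ell')=(1+\varepsilon|\ell-\ell'|)^{-\alpha d},
&\quad\alpha\in\mathcal{I}=(1,\overline\alpha),\quad\varepsilon>0 .
\end{array}
\]
As in \cite{KP}, it is assumed that $\mathcal{I}\neq\emptyset$ and
\[
\hat J_\alpha\df\sup_\ell\sum_{\ell'}
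|J_{\ell\ell'}|/w_\alpha(\ell,\ell')<\infty,\qquad\alpha\in\mathcal{I}.
\]
Both families satisfy
\begin{gather}
0<w_\alpha\le1,\qquad w_\alpha(\ell,\ell)=1,\qquad
w_\alpha(\ell_1,\ell_2)\,w_\alpha(\ell_2,\ell_3)\le
w_\alpha(\ell_1,\ell_3),\label{tri}\\
N_\alpha\df\sup_\ell\sum_{\ell'}
\big[1+\log(1+|\ell-\ell'|)\big]w_\alpha(\ell,\ell')<\infty .\label{sum}
\end{gather}
The tempered configurations form the set
\[
\Ot=\Big\{\omega\in\Om\ \Big|\ \|\omega\|_\alpha^2\df
\sum_\ell w_\alpha(0,\ell)|\omega_\ell|^2<\infty\ \text{ for all }
\alpha\in\mathcal{I}\Big\}.
\]
Convergence in $\Ot$ means convergence in $C_\beta$ at every site and in
every norm $\|\cdot\|_\alpha$. Countably many $\alpha$ suffice, and
$\Ot$ is a Polish space whose Borel sets are the Borel subsets of $\Om$
contained in it. The weak topology on the probability measures on
$\Ot$, defined by the bounded continuous functions
$f\in C_{\rm b}(\Ot)$, is denoted by $\Wt$. It is metrizable.

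The \emph{local field} at $\ell$ is
$\phi_\ell(\omega)=\sum_{\ell'}J_{\ell\ell'}\omega_{\ell'}$. It does not
depend on $\omega_\ell$. For all $\ell_0,\ell$ and $\omega\in\Ot$,
\begin{equation}\label{field}
w_\alpha(\ell_0,\ell)\,|\phi_\ell(\omega)|^2\le
\hat J_\alpha^2\,\sup_{\ell'}w_\alpha(\ell_0,\ell')|\omega_{\ell'}|^2 .
\end{equation}
Indeed, if $M$ denotes the supremum, then by (\ref{tri})
\[
w_\alpha(\ell_0,\ell)|\omega_{\ell'}|^2\le M/w_\alpha(\ell,\ell')
\le M/w_\alpha(\ell,\ell')^2 .
\]
Now take square roots, multiply by $|J_{\ell\ell'}|$ and sum over
$\ell'$. For $\ell_0=0$ we have $M\le\|\omega\|_\alpha^2$. Hence the
series converges absolutely, and the linear map
$\phi_\ell:\Ot\to L^2_\beta$ is continuous.

\subsection{Local Gibbs specification}

For $\Lambda\Subset\LL$ and $\xi\in\Ot$, put
$h_\ell=\phi_\ell(0_\Lambda\times\xi_{\Lambda^c})$ and
\[
I_\Lambda(\omega_\Lambda|\xi)=\sum_{\ell\in\Lambda}
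\big[U_\ell(\omega_\ell)-(\omega_\ell,h_\ell)\big]
-\frac12\sum_{\ell,\ell'\in\Lambda}J_{\ell\ell'}(\omega_\ell,\omega_{\ell'}).
\]
By (\ref{stab}) with $\varkappa=1+\hat J_0/2$,
\begin{equation}\label{low}
I_\Lambda(\omega_\Lambda|\xi)\ge-c_\varkappa|\Lambda|
-\sum_{\ell\in\Lambda}|h_\ell|^2 .
\end{equation}
Thus a probability measure $\pi_\Lambda(\cdot|\xi)$ on $\Ot$ is defined
by
\begin{equation}\label{pi}
\pi_\Lambda(f|\xi)=\frac{1}{Z_\Lambda(\xi)}\int
f(\omega_\Lambda\times\xi_{\Lambda^c})\,
e^{-I_\Lambda(\omega_\Lambda|\xi)}\prod_{\ell\in\Lambda}\chi(\dd\omega_\ell),
\end{equation}
where $Z_\Lambda(\xi)\in(0,\infty)$ is the normalizing factor. For
$\xi\notin\Ot$ one sets $\pi_\Lambda(\cdot|\xi)=0$. We write $\pi_\ell$
and $Z_\ell$ when $\Lambda=\{\ell\}$.

\begin{definition}
The set $\Gt$ of tempered Euclidean Gibbs measures consists of the
probability measures $\mu$ on $\Om$ which, for every
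$\Lambda\Subset\LL$, solve the Dobrushin--Lanford--Ruelle (DLR) equation
\begin{equation}\label{dlr}
\int\pi_\Lambda(B|\xi)\,\mu(\dd\xi)=\mu(B)\qquad
\text{for all Borel } B\subset\Om .
\end{equation}
\end{definition}

Taking $B=\Om$ shows that $\mu(\Ot)=1$. By Fubini's theorem, the measure
$\pi_{\Lambda'}(\cdot|\xi)$, $\xi\in\Ot$, solves (\ref{dlr}) for all
$\Lambda\subset\Lambda'$ (consistency).

\begin{lemma}[Feller property]\label{fel}
If $f\in C_{\rm b}(\Ot)$, then $\pi_\Lambda(f|\cdot)\in C_{\rm b}(\Ot)$.
\end{lemma}

\begin{proof}
Let $\xi^n\to\xi$ in $\Ot$. The fields $h_\ell$ converge, so the
integrands in (\ref{pi}) and in $Z_\Lambda$ converge pointwise. By
(\ref{low}) they are uniformly bounded. Hence
$\pi_\Lambda(f|\xi^n)\to\pi_\Lambda(f|\xi)$. Boundedness is clear.
\end{proof}

\section{The Results}
\label{3s}

\subsection{Euclidean Gibbs measures in the general case}

The following statements are Theorems 3.1--3.4 of \cite{KP}. The first
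is the main one.

\begin{theorem}\label{1tm}
At every inverse temperature $\beta>0$, the set $\Gt$ is non-void and
compact in the topology $\Wt$.
\end{theorem}

\begin{theorem}\label{2tm}
Given $\sigma\in(0,1/2)$ and $\varkappa>0$, there is a finite
$C(\sigma,\varkappa)$ such that
\begin{equation}\label{exp}
\int\exp\big(\lambda_\sigma|\omega_\ell|_\sigma^2
+\varkappa|\omega_\ell|^2\big)\,\mu(\dd\omega)\le C(\sigma,\varkappa)
\end{equation}
for all $\mu\in\Gt$ and $\ell\in\LL$.
\end{theorem}

Let $\mathit{\Xi}(b,\sigma)$ be the set of those $\omega$ for which,
whatever $\ell_0$ is, the inequality
$|\omega_\ell|_\sigma^2\le b\log(1+|\ell-\ell_0|)$ fails for only
finitely many $\ell$.

\begin{theorem}\label{3tm}
If $\sigma\in(0,1/2)$ and $b>d/\lambda_\sigma$, then every $\mu\in\Gt$
is carried by $\mathit{\Xi}(b,\sigma)$.
\end{theorem}

For the last statement, suppose that $V_\ell=V_{1,\ell}+V_{2,\ell}$,
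where $V_{1,\ell}\in C^2(\RR^\nu)$ has Hessian bounded below by
$b_1\in\RR$, and $\sup V_{2,\ell}-\inf V_{2,\ell}\le\delta<\infty$,
uniformly in $\ell$.

\begin{theorem}\label{4tm}
If $e^{\beta\delta}\hat J_0<a+b_1$, then $\Gt$ has exactly one element.
\end{theorem}

\subsection{Comments}

\begin{itemize}
\item \textbf{Theorem \ref{1tm}.} The outline (moment bound, tightness,
Feller property) is the usual one and is that of \cite{KP}. There,
compactness is obtained for each norm $\|\cdot\|_\alpha$ separately,
and a further approximation argument (Lemma 4.5 of \cite{KP}) passes to
$\Wt$. This step is unnecessary here, because the sets of logarithmic
growth behind Theorem \ref{3tm} are already compact in $\Ot$. A direct
use of Prokhorov's theorem in such a projective limit, with other
compact sets, appears in \cite{KKP}.

\item \textbf{Theorem \ref{2tm}.} The main simplification lies here.
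In \cite{KP}, and likewise in \cite{KKP}, a one-site bound and the
multiple H\"older inequality lead to linear inequalities between the
logarithms of the moments at all sites. These are solved in a weighted
norm with the help of a small parameter. Since the unknowns occur on
both sides, they must be finite beforehand. One therefore works in
finite volume with an arbitrary tempered boundary condition, and
reaches $\Gt$ by a limit. Our Lemma \ref{one} is a variant of that
one-site bound. All the remaining steps are replaced by the pointwise
inequality of Lemma \ref{max}, which is simply integrated against the
Gibbs measure.

We are not aware of an earlier use of Lemma \ref{max}, but it has
relatives. Passing to a weighted maximum is a familiar device for
differential equations in unbounded domains. Ruelle \cite{Ru}
classifies configurations by the last cube of a growing sequence in
which they are abnormally large. Closest in spirit is \cite{PV}, where
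a large spin is decoupled from those neighbors which are not too large
compared with it, and the other neighbors are explored in turn. At a
maximum there is nothing left to explore. The longer argument of
\cite{PV} also controls joint densities and rapidly growing boundary
conditions, which we neither need nor obtain.

\item \textbf{Theorem \ref{3tm}.} This support property originates in
\cite{LP}. Its deduction from (\ref{exp}) by the Borel--Cantelli lemma
is the same as in \cite{LP,KP}.

\item \textbf{Theorem \ref{4tm}.} No novelty is claimed for its proof,
and nothing else depends on it. It follows \cite{AKRT,KP}, with a
variance bound in place of the logarithmic Sobolev inequality, and with
Dobrushin's contraction argument \cite{Do} written out in the dual form
used in \cite{Fo}.
\end{itemize}

\section{Properties of the Local Gibbs Specification}
\label{4s}

Fix any $\alpha\in\mathcal{I}$ and write $w=w_\alpha$,
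$\hat J=\hat J_\alpha$.

\subsection{Moment estimates}

By $u\times\xi$ we denote the configuration $\xi$ with $\xi_\ell$
replaced by the loop $u$, the site $\ell$ being clear from the context.

\begin{lemma}\label{one}
For each $\varkappa\ge0$ there is $K_\varkappa\ge1$ such that, for all
$\ell$, all $\xi\in\Ot$ and all measurable $f\ge0$,
\begin{equation}\label{dens}
\pi_\ell(f|\xi)\le K_\varkappa\int f(u\times\xi)
\exp\big\{(u,\phi_\ell(\xi))-\varkappa|u|^2\big\}\chi(\dd u).
\end{equation}
\end{lemma}

\begin{proof}
Under $\pi_\ell(\cdot|\xi)$, the loop at $\ell$ has the density
$\exp\{(u,\phi_\ell(\xi))-U_\ell(u)\}/Z_\ell(\xi)$ with respect to
$\chi$. By (\ref{stab}), it suffices to bound $Z_\ell(\xi)$ from below.
The function
\[
\overline U(u)=\int_0^\beta\max\{V(u(\tau)),V(-u(\tau))\}\,\dd\tau
\]
is finite and even, and $\overline U\ge U_\ell$ by (\ref{V}). Since
$\chi$ is symmetric,
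\[
Z_\ell(\xi)\ge\int\cosh\big[(u,\phi_\ell(\xi))\big]\,
e^{-\overline U(u)}\chi(\dd u)
\ge\int e^{-\overline U(u)}\chi(\dd u)>0 .\qedhere
\]
\end{proof}

We now introduce functions which vanish unless the loop at $\ell$
dominates its own local field:
\[
G_\ell(\omega)=
\begin{cases}
\exp\big(\hat J^2|\omega_\ell|^2\big)
 &\text{if }|\phi_\ell(\omega)|\le\hat J|\omega_\ell|,\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}[Maximum principle]\label{max}
For all $\omega\in\Ot$ and $\ell_0\in\LL$,
\begin{equation}\label{mp}
\exp\big(|\phi_{\ell_0}(\omega)|^2\big)\le
1+\sum_\ell w(\ell_0,\ell)\,G_\ell(\omega).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{tri}), the numbers $w(\ell_0,\ell)|\omega_\ell|^2$ have sum at
most $\|\omega\|_\alpha^2/w(0,\ell_0)<\infty$. Hence they attain their
maximum at some site $\ell_*$. Applying (\ref{field}) with $\ell=\ell_*$
and with $\ell=\ell_0$, we get
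\[
|\phi_{\ell_*}(\omega)|\le\hat J|\omega_{\ell_*}|,\qquad
|\phi_{\ell_0}(\omega)|^2\le
w(\ell_0,\ell_*)\,\hat J^2|\omega_{\ell_*}|^2 .
\]
The first inequality says that
$G_{\ell_*}(\omega)=\exp(\hat J^2|\omega_{\ell_*}|^2)$. By convexity,
$e^{ts}\le1+te^s$ for $t\in[0,1]$. So the second inequality bounds the
left-hand side of (\ref{mp}) by $1+w(\ell_0,\ell_*)G_{\ell_*}(\omega)$.
\end{proof}

Gibbs measures and their finite-volume approximations can be treated
together. Put
\[
\mathcal{M}=\Gt\cup\{\pi_\Lambda(\cdot|0)\ |\ \Lambda\Subset\LL\}.
\]
Each $\mu\in\mathcal{M}$ is carried by $\Ot$. Moreover, every site
$\ell$ is either \emph{free}, meaning that $\mu$ solves (\ref{dlr}) for
$\{\ell\}$, or \emph{frozen}, meaning that $\omega_\ell=0$
$\mu$-almost surely.

\begin{lemma}\label{mom}
The estimate (\ref{exp}) holds for all $\mu\in\mathcal{M}$ and all
$\ell$, with a common constant.
\end{lemma}

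\begin{proof}
Apply (\ref{dens}) to $f=G_\ell$, with $\varkappa_0=\hat J^2+\hat J$ in
place of $\varkappa$. Recall that
$\phi_\ell(u\times\xi)=\phi_\ell(\xi)$. Thus, wherever
$G_\ell(u\times\xi)\ne0$, we have $(u,\phi_\ell(\xi))\le\hat J|u|^2$.
The integrand is therefore at most $1$, and
\[
\pi_\ell(G_\ell|\xi)\le K_{\varkappa_0}\qquad\text{for every }\xi\in\Ot .
\]
Hence $\mu(G_\ell)\le K_{\varkappa_0}$ at free sites. The same holds at
frozen sites, where $G_\ell\le1$ almost surely. Integrating (\ref{mp})
and using (\ref{sum}), we obtain for every $\ell$
\begin{equation}\label{phi}
\int\exp\big(|\phi_\ell(\xi)|^2\big)\,\mu(\dd\xi)
\le1+N_\alpha K_{\varkappa_0}.
\end{equation}
Next let
$f(\omega)=\exp(\lambda_\sigma|\omega_\ell|_\sigma^2+\varkappa|\omega_\ell|^2)$.
Use (\ref{dens}) with $\varkappa+1$, the inequality
$(u,\phi)\le|u|^2+|\phi|^2$, and (\ref{fern}). This gives
\[
\pi_\ell(f|\xi)\le K_{\varkappa+1}F_\sigma\exp\big(|\phi_\ell(\xi)|^2\big).
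\]
If $\ell$ is free, then (\ref{phi}) yields
$\mu(f)\le K_{\varkappa+1}F_\sigma(1+N_\alpha K_{\varkappa_0})$. If
$\ell$ is frozen, then $\mu(f)=1$, and the same bound holds.
\end{proof}

\subsection{Tightness of tempered measures}

Let $\sigma\in(0,1/2)$, $b>d/\lambda_\sigma$ and $R\ge0$. By Lemma
\ref{mom} and Chebyshev's inequality, for all $\mu\in\mathcal{M}$ and
all $\ell_0$,
\begin{equation}\label{tail}
\sum_\ell\mu\big(|\omega_\ell|_\sigma^2>R+b\log(1+|\ell-\ell_0|)\big)
\le C'e^{-\lambda_\sigma R},
\end{equation}
where $C'=C(\sigma,1)\sum_\ell(1+|\ell|)^{-b\lambda_\sigma}<\infty$.

\begin{lemma}\label{tight}
The family $\mathcal{M}$ is relatively compact in $\Wt$.
\end{lemma}

\begin{proof}
Consider
\[
Q_R=\big\{\omega\ \big|\ |\omega_\ell|_\sigma^2\le R+b\log(1+|\ell|)
\text{ for all }\ell\big\}.
\]
By (\ref{tail}), $\mu(Q_R)\ge1-C'e^{-\lambda_\sigma R}$ for all
$\mu\in\mathcal{M}$. By (\ref{sum}), $Q_R\subset\Ot$. In view of
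Prokhorov's theorem, it remains to check that $Q_R$ is compact in $\Ot$.
It is a countable product of compact subsets of $C_\beta$. So every
sequence in $Q_R$ has a subsequence $\omega^n$ which converges at each
site to some $\omega\in Q_R$. Since
\[
|\omega^n_\ell-\omega_\ell|^2\le4\beta\,[R+b\log(1+|\ell|)],
\]
dominated convergence and (\ref{sum}) give
$\|\omega^n-\omega\|_{\alpha'}\to0$ for every $\alpha'\in\mathcal{I}$.
\end{proof}

\section{Proof of Theorems \ref{1tm} -- \ref{4tm}}
\label{5s}

\subsection{Existence, compactness and a priori estimates}

\begin{proof}[Proof of Theorem \ref{2tm}]
This is Lemma \ref{mom}, since $\Gt\subset\mathcal{M}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1tm}]
Let $\mu_n$ be either an arbitrary sequence in $\Gt$, or the sequence
$\pi_{\Lambda_n}(\cdot|0)$ with $\Lambda_n=[-n,n]^d\cap\LL$. By Lemma
\ref{tight}, a subsequence converges in $\Wt$ to a probability measure
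$\mu$ on $\Ot$. Given $\Lambda\Subset\LL$ and $f\in C_{\rm b}(\Ot)$, in
both cases we have
\[
\mu_n\big(\pi_\Lambda(f|\cdot)\big)=\mu_n(f)\qquad\text{for all large }n.
\]
By Lemma \ref{fel}, this identity passes to $\mu$. As $C_{\rm b}(\Ot)$
determines measures on $\Ot$, it follows that $\mu\in\Gt$. The second
choice of $\mu_n$ shows that $\Gt$ is non-void, and the first that it
is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{3tm}]
Apply the Borel--Cantelli lemma to (\ref{tail}) with $R=0$, for each of
the countably many $\ell_0$.
\end{proof}

\subsection{Uniqueness at high temperatures}

Here we also use the following case of the Brascamp--Lieb inequality
(Theorem 4.1 in \cite{BL}). Let $W$ be a $C^2$ function on a Euclidean
space with $W''\ge k>0$. Then, under the probability measure
proportional to $e^{-W(v)}\dd v$, every Lipschitz function $g$ has
variance at most ${\rm Lip}(g)^2/k$. For functions of loops,
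${\rm Lip}$ refers to the norm of $L^2_\beta$.

\begin{proof}[Proof of Theorem \ref{4tm}]
Put $\gamma=e^{\beta\delta}/(a+b_1)$ and $\theta=\gamma\hat J_0<1$. Fix
$\ell$. For $h\in L^2_\beta$, let $\varrho_h$ be the probability measure
proportional to $\exp\{(u,h)-U_\ell(u)\}\chi(\dd u)$. We claim that
\begin{equation}\label{var}
{\rm Var}_{\varrho_h}(g)\le\gamma\,{\rm Lip}(g)^2 .
\end{equation}
Let $P_n$ be the orthogonal projection onto trigonometric polynomials
of degree at most $n$. The image under $P_n$ of
$\exp\{(P_nu,h)-U_\ell(P_nu)\}\chi(\dd u)$ has Lebesgue density
proportional to $e^{-W_1-W_2}$, where
\[
W_1(v)=\tfrac12(Av,v)-(v,h)+\int_0^\beta V_{1,\ell}(v(\tau))\,\dd\tau,
\qquad W_2(v)=\int_0^\beta V_{2,\ell}(v(\tau))\,\dd\tau .
\]
Here $W_1''\ge a+b_1$, so the Brascamp--Lieb inequality applies to
$e^{-W_1}$. The factor $e^{-W_2}$ increases the normalized density by a
factor of at most $e^{\beta\delta}$. The same is then true of the
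variance, which is the infimum over $c\in\RR$ of the mean of $(g-c)^2$
(the perturbation argument of \cite{HS}). This proves (\ref{var}) for
the approximating measures. For H\"older loops, $P_nu\to u$ uniformly
by the Dini--Lipschitz test. By (\ref{stab}), the function
$(1+|v|^2)\exp\{(v,h)-U_\ell(v)\}$ is bounded. So (\ref{var}) follows by
bounded convergence.

The derivative of $\varrho_{h+t\zeta}(g)$ in $t$ is the covariance of
$g$ and $(\cdot,\zeta)$ under $\varrho_{h+t\zeta}$. By (\ref{var}) and
the Cauchy--Schwarz inequality,
\begin{equation}\label{lip}
|\varrho_h(g)-\varrho_{h'}(g)|\le\gamma\,{\rm Lip}(g)\,|h-h'| .
\end{equation}

Say that a summable vector $q\in[0,\infty)^{\LL}$ \emph{controls} a
bounded measurable $f:\Ot\to\RR$ if
$|f(\omega)-f(\omega')|\le\sum_kq_k|\omega_k-\omega'_k|$ for all
$\omega,\omega'$. In that case, since
$\pi_\ell(f|\xi)=\int f(u\times\xi)\varrho_{\phi_\ell(\xi)}(\dd u)$,
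(\ref{lip}) shows that $\pi_\ell(f|\cdot)$ is controlled by
\[
q'_\ell=0,\qquad q'_k=q_k+\gamma|J_{\ell k}|q_\ell\quad(k\ne\ell),
\]
and $\|q'\|_1\le\|q\|_1-(1-\theta)q_\ell$.

Now let $\mu,\mu'\in\Gt$. Let $D$ be the least constant such that
$|\mu(f)-\mu'(f)|\le D\|q\|_1$ whenever $q$ controls $f$. It is finite,
because the first moments of $|\omega_k|$ are uniformly bounded by
Theorem \ref{2tm}. Apply $\pi_\ell$ to $f$ once for each $\ell$ in a set
$\Lambda\Subset\LL$. This changes neither $\mu(f)$ nor $\mu'(f)$, and no
entry of $q$ decreases before its turn. Hence
\[
|\mu(f)-\mu'(f)|\le
D\Big(\|q\|_1-(1-\theta)\sum_{\ell\in\Lambda}q_\ell\Big).
\]
Letting $\Lambda$ exhaust $\LL$, we get $D\le\theta D$, so $D=0$. Thus
$\mu$ and $\mu'$ agree on bounded Lipschitz functions of finitely many
Fourier coefficients of the loops, and therefore $\mu=\mu'$. Existence
is given by Theorem \ref{1tm}.
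\end{proof}

\end{document}
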